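\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\numberwithin{equation}{section}
\title{The strato-rotational instability theorem\\ for Taylor--Couette flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Rayleigh's criterion, a flow between rotating cylinders is stable to axisymmetric perturbations if its squared angular momentum increases outward. In 2001 Molemaker, McWilliams and Yavneh argued, from narrow gap asymptotics and computations, that in a stably stratified fluid the flow is nevertheless unstable as soon as its squared angular \emph{velocity} decreases outward. This includes Keplerian rotation. The instability has since been observed and much studied, but we know of no proof of the criterion.

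We prove it for every gap width, every smooth profile $\Omega(r)$, and every buoyancy frequency $N>0$, however small. More precisely, let $\Omega'\neq0$ and let $\Phi$ be the Rayleigh discriminant. We determine the limit of the inviscid growth rate as the azimuthal and axial wavenumbers tend to infinity in a fixed ratio, and show that it is positive for some ratio if and only if $\Phi<\max(4\Omega^2,N^2)$ at one of the walls. Viscous Couette flows satisfying this condition are linearly and nonlinearly unstable when viscosity and diffusivity are small. The same is true of plane Couette flow with any spanwise stratification. The proof adapts the high frequency method developed for detonations by Lafitte, Williams and Zumbrun. Its main step is a count of the complex zeros of the decaying solution of an ODE with turning points and two critical levels.
\end{abstract}

\tableofcontents

\section{Introduction}

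A stably stratified liquid between two vertical cylinders, $R_1<r<R_2$, is usually described by the Boussinesq system
\begin{equation}\label{B}
\begin{split}
&\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+\nabla p=b\,e_z+\nu\Delta\mathbf u,\qquad \nabla\cdot\mathbf u=0,\\
&\partial_tb+\mathbf u\cdot\nabla b+N^2u_z=\chi\Delta b .
\end{split}
\end{equation}
The constant $N>0$ is the buoyancy frequency, and $b$ is the deviation of the buoyancy from $N^2z$. In the inviscid case $\nu=\chi=0$ we require $u_r=0$ at the walls, and every circular flow $\mathbf u=r\Omega(r)e_\theta$, $b=0$, is a steady solution. When $\nu,\chi>0$ the walls are insulating and the fluid sticks to them. If they turn with angular velocities $\Omega_1$ and $\Omega_2$, the steady circular flow is the \emph{Couette flow}
\begin{equation}\label{couette}
\Omega=a_1+\frac{a_2}{r^2},\qquad \Omega(R_j)=\Omega_j .
\end{equation}
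For any profile, the Coriolis parameter, shear, vorticity and Rayleigh discriminant are
\begin{equation}\label{param}
f=2\Omega,\qquad S=-r\Omega',\qquad \zeta=f-S,\qquad \Phi=f\zeta .
\end{equation}

Rayleigh's condition $\Phi>0$ excludes axisymmetric instability. It holds for the Keplerian profile $\Omega=r^{-3/2}$, and one might expect a stable stratification only to reinforce it. Molemaker, McWilliams and Yavneh \cite{MMY,YMM} discovered that this is not so. They proposed that with stratification the condition
\begin{equation}\label{MMY}
\frac{d\Omega^2}{dr}<0
\end{equation}
is sufficient for non-axisymmetric instability. Their evidence was an asymptotic analysis for a narrow gap, together with computations. The phenomenon is now called the strato-rotational instability. It was proposed as a source of turbulence in accretion discs in \cite{DM} and observed in the laboratory in \cite{LL,ISR}.

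Its range has been debated, since computations for finite gaps and moderate Reynolds numbers suggested a condition more restrictive than \eqref{MMY} \cite{SR}. WKB and numerical studies have treated rapid rotation \cite{VY}, wide gaps and Keplerian profiles \cite{LR}, and profiles with $\Omega^2$ increasing, which Park and Billant \cite{PB} found to be unstable for strong enough stratification; see also \cite{RKJ}. The work closest to ours is that of Wang and Balmforth \cite{WB}. They showed, by asymptotics and computation for plane Couette flow, that a wave attached to one wall can be destabilized by a ``baroclinic'' critical level, with no resonance between the walls, and they explained this by a conservation law. That is the mechanism at work below. The instability results in all these papers are formal, numerical or experimental. Our purpose is to give a proof, with no smallness or largeness condition on the gap, the shear or the stratification.

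Consider inviscid perturbations proportional to $e^{i(m\theta+kz-\omega t)}$, with $m>0$ and $\omega\notin\R$. Put $y=\log r$, $y_j=\log R_j$, and
\[
\sigma=m\Omega-\omega,\qquad K=\frac{kr}{m},\qquad U=-iru_r,\qquad W=\frac{mp}{\sigma}.
\]
The linearized equations reduce (Section \ref{lineq}) to
\begin{equation}\label{ode}
\frac1m\frac{d}{dy}\binom UW=M(\sigma)\binom UW,\qquad
M(\sigma)=\begin{pmatrix}\dfrac\zeta\sigma&1+\dfrac{K^2\sigma^2}{\sigma^2-N^2}\\[3mm] 1-\dfrac{\Phi}{\sigma^2}&-\dfrac\zeta\sigma\end{pmatrix}.
\end{equation}
We call $\omega$ an \emph{eigenvalue} if \eqref{ode} has a nonzero solution with $U(y_1)=U(y_2)=0$. Eigenvalues occur in complex conjugate pairs. The \emph{growth rate} $g(m,k)$ is the supremum of their imaginary parts, and is $0$ if there are none.

Let $m\to\infty$ with $k/m\to\alpha$. Near a wall, on the scale $x=m|y-y_j|$, the coefficients $f,\zeta,K$ become constant while $\sigma$ becomes linear in $x$. The matrix $M$ is homogeneous of degree zero in $(\sigma,f,\zeta,N)$, so we may measure frequencies in units of the wall shear:
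\begin{equation}\label{scale}
s=\pm\sigma/S,\qquad \hat f=f/S,\qquad \hat\zeta=\hat f-1,\qquad \hat N=N/|S| .
\end{equation}
The upper sign is used at the inner wall and the lower sign at the outer wall. In both cases $ds/dx=-1$ and, after the hats are dropped, $(U,\pm W)$ satisfies $\partial_x(U,\pm W)^t=M(s)(U,\pm W)^t$. Set $P=\mp sW$ and $V=(P-\zeta U)/s$. With $'=d/ds$ we obtain the \emph{wall problem}
\begin{equation}\label{wall}
U'=V+\frac{K^2s}{s^2-N^2}\,P,\qquad V'=U-\frac{K^2\zeta}{s^2-N^2}\,P,\qquad P=\zeta U+sV .
\end{equation}
If $s_0$ is the value of $s$ at the wall, the fluid occupies the ray $s_0-[0,\infty)$. The limiting eigenvalues therefore correspond to the zeros, in the half plane
\[
\Pi=\{s:\Im s<0\},
\]
of the component $U$ of the solution of \eqref{wall} that decays as $\Re s\to-\infty$.

For large $K$ the eigenvalues of $M$ are close to $\pm K\sqrt{(\sigma^2-\Phi)/(\sigma^2-N^2)}$. There are \emph{turning points} at $\sigma^2=\Phi$ and \emph{critical levels} at $\sigma^2=N^2$, and waves propagate only between the two. We sort the walls into three types, according to the values of \eqref{param} there:
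\begin{equation}\label{types}
\begin{aligned}
&\text{Type G:}&&\Phi<N^2,\\
&\text{Type A:}&&N^2\le\Phi<f^2,\\
&\text{Type C:}&&\Phi\ge\max(f^2,N^2).
\end{aligned}
\end{equation}
At a wall of type G, gravity waves can be trapped between the wall and a turning point. Since $f^2-\Phi=-r(\Omega^2)'$, the shear is anticyclonic for type A and cyclonic for type C.

Our strategy comes from the paper \cite{LWZ} of Lafitte, Williams and Zumbrun, which proves Erpenbeck's high frequency instability theorem for detonations \cite{Er}. There the unstable waves are trapped between a shock and a turning point. The stability function is expressed through one exact decaying solution on a half-line. That solution is constructed by a gap lemma and continued through the complex plane, around the turning points, up to the boundary. Zeros of the limiting stability function are then transferred to large wavenumbers by Rouch\'e's theorem. We follow the same plan, with the wall in place of the shock.

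One step has to be done differently. In \cite{LWZ} a trapped wave is amplified by an amount of order one on each round trip, so the leading WKB term detects the instability. Here the gain comes from tunnelling to a critical level. When $\Phi>0$ it is exponentially small in $K$, and no finite WKB expansion detects it. We therefore keep $K$ fixed and connect the different regions by exact identities. The jump of the flux at a critical level fixes the direction in which $\arg U$ turns. A second conservation law, valid along the \emph{imaginary} axis, allows us to compare the two critical levels. The zeros are then counted by the argument principle, as in the classical Nyquist method for plasmas and shear flows \cite{Pe,RS}.

\subsection{Assumptions}

\begin{ass}\label{A1}
The buoyancy frequency $N$ is a positive constant, and $0<R_1<R_2<\infty$.
\end{ass}

\begin{ass}\label{A2}
The profile $\Omega$ is smooth, and $\Omega'\ne0$ on $[R_1,R_2]$.
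\end{ass}

Assumption \ref{A2} holds for every smooth profile satisfying \eqref{MMY}, and for every Couette flow other than rigid rotation.

\subsection{Main results}

Propositions \ref{AC} and \ref{G} count the zeros of $U$ in $\Pi$. For $K>0$ outside a countable set, their number $n(K)$ satisfies
\[
n(K)=1\ \text{ (type A)},\qquad n(K)=0\ \text{ (type C)},\qquad \liminf_{K\to\infty}\frac{n(K)}K>0\ \text{ (type G)}.
\]

Theorem \ref{main} returns to the annulus. It shows that $g(m,k)$ has a limit $g_\infty(\alpha)$ as $m\to\infty$ and $k/m\to\alpha$, and that $g_\infty(\alpha)>0$ for some $\alpha$ \emph{if and only if}
\begin{equation}\label{crit}
\Phi<\max(4\Omega^2,N^2)\quad\text{at } r=R_1\text{ or at }r=R_2 .
\end{equation}
In particular, \eqref{MMY} implies instability for every $N>0$. There are then infinitely many unstable modes, with growth rates bounded away from zero.

Theorem \ref{visc} shows that a Couette flow satisfying \eqref{crit} is a linearly and nonlinearly unstable solution of \eqref{B} for all small $\nu,\chi>0$. This covers the whole quasi-Keplerian range $(R_1/R_2)^2<\Omega_2/\Omega_1<1$. It also covers the flow driven by the outer cylinder alone, again for every $N>0$.

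\subsection{Discussion and open problems}

The rigorous results on related flows that we know of point toward stability. They include Romanov's theorem on homogeneous plane Couette flow \cite{Ro}, the spectral stability of a class of homogeneous columnar vortices \cite{GS}, and the stability of spanwise stratified Couette flow without walls \cite{CDW}. Our instability uses both the stratification and a wall. The proof of Theorem \ref{main} shows that the interior of the flow contributes nothing to $g_\infty$, in agreement with the view that reflecting boundaries are essential \cite{Um}. We make no claim about discs without such boundaries.

When both walls are of type C, we prove only that the growth rate tends to zero as $m\to\infty$ with $k/m$ bounded. Whether those Couette flows are stable at all wavenumbers remains open. We also give no estimate of the critical Reynolds number, and it would be interesting to know how it behaves as $N\to0$.

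\section{The exact decaying solution}\label{decay}

In Sections \ref{decay}--\ref{count} we study \eqref{wall} with parameters
\[
f\in\R,\qquad \zeta=f-1,\qquad\Phi=f\zeta,\qquad N>0,\qquad K\ge0 .
\]
In these units, type A means $\Phi\ge N^2$ with $f,\zeta>0$, and type C means $\Phi\ge N^2$ with $f,\zeta<0$. We write $Y=(U,V)$ and
\[
\lambda=\sqrt{1+K^2},\qquad c(s)=1+\frac{K^2s^2}{s^2-N^2},\qquad D(s)=\Phi-s^2 .
\]

\subsection{Identities}

The system \eqref{wall} is trace free, is real on the real axis, and is singular only at $\pm N$. It is invariant under
\begin{equation}\label{sym}
(U,V,P)(s)\mapsto(U,-V,P)(-s).
\end{equation}
Differentiating $P=\zeta U+sV$ gives
\begin{equation}\label{P1}
P'=sU+fV,\qquad DU=fP-sP',\qquad DV=\zeta P'-sP .
\end{equation}
Differentiating again gives $P''=P+2U+K^2DP/(N^2-s^2)$. Thus, wherever $D\neq0$,
\begin{equation}\label{P2}
\Big(\frac{P'}{D}\Big)'=\Big(\frac1D+\frac{2f}{D^2}+\frac{K^2}{N^2-s^2}\Big)P .
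\end{equation}

On the real axis the \emph{flux} $F=\Im(\bar UV)$ is the Wronskian of the real solutions $\Re Y$ and $\Im Y$. So it is constant on each component of $\R\setminus\{\pm N\}$, and it vanishes there exactly when $Y$ is a complex multiple of a real solution. By \eqref{wall} and \eqref{P1},
\begin{equation}\label{rot}
\Im(\bar UU')=cF,\qquad \Im(\bar PP')=DF,\qquad \Im(\bar UP)=sF .
\end{equation}

\subsection{Construction}

\begin{prop}\label{exact}
The system \eqref{wall} has a solution $Y$ on $\overline\Pi\setminus\{\pm N\}$, real on $(-\infty,-N)$, such that
\begin{equation}\label{asy}
Y(s)=e^{\lambda s}\big[(1,\lambda^{-1})+O(|s|^{-1})\big]\quad\text{uniformly as }|s|\to\infty\text{ in }\overline\Pi .
\end{equation}
It depends continuously on $K$, locally uniformly in $s$.
\end{prop}

\begin{proof}
Put $T=\lambda^2V+K^2\zeta U/s$. This substitution removes the terms of order $1/s$, and \eqref{wall} becomes
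\[
\binom UT'=\left[\begin{pmatrix}0&1\\\lambda^2&0\end{pmatrix}+E(s)\right]\binom UT,\qquad E(s)=O(|s|^{-2}),
\]
where $E$ is rational with real coefficients. Lemma \ref{gap} gives a solution with $(U,T)=e^{\lambda s}[(1,\lambda)+O(|s|^{-1})]$ for large $s\in\overline\Pi$. The system is linear, so this solution continues analytically to $\overline\Pi\setminus\{\pm N\}$.
\end{proof}

From now on $Y=(U,V)$ and $P$ refer to this solution, unless we say otherwise. By \eqref{sym},
\begin{equation}\label{mirror}
Y^*(s)=\big(\overline{U(-\bar s)},\,-\overline{V(-\bar s)}\big)=e^{-\lambda s}\big[(1,-\lambda^{-1})+O(|s|^{-1})\big]
\end{equation}
is a second solution on the same set.

\begin{cor}\label{bounded}
a) For $s_0\in\Pi$, the solutions that are bounded, or square integrable, on $s_0-[0,\infty)$ are the multiples of $Y$. No nonzero solution is bounded on the whole line $s_0+\R$.

b) $\Re\big(\overline{U(0)}\,V(0)\big)=1/\lambda$.
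\end{cor}

\begin{proof}
Part (a) follows from \eqref{asy} and \eqref{mirror}. For (b), let $s=-it$ with $t\ge0$. Then $\bar s=-s$ and $q=K^2/(s^2-N^2)$ is real. Using $sV=P-\zeta U$ we find
\[
\frac d{dt}(\bar UV)=i\,\overline{U'}\,V-i\,\bar UV'=i\big(|V|^2-|U|^2-q|P|^2+2q\zeta\Re(\bar PU)\big).
\]
So $\Re(\bar UV)$ is independent of $t$. By \eqref{asy} it tends to $1/\lambda$ as $t\to\infty$.
\end{proof}

Define the \emph{wall growth rate}
\[
G(f,N,K)=\max\{-\Im s:\ s\in\Pi,\ U(s)=0\},
\]
with $G=0$ if there are no zeros. The maximum exists because, by \eqref{asy}, the zeros form a bounded set. For $K=0$ we have $U=V=e^s$, so $G=0$. In the next two sections $K>0$.

\section{Exact solutions near a critical level}

\begin{lem}\label{local}
Let $s_*=\pm N$, and let $(U,V)$ be any solution of \eqref{wall} on $\overline\Pi\setminus\{\pm N\}$.

a) As $s\to s_*$ in $\overline\Pi$, the function $P$ has a finite limit $P(s_*)$, and
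\begin{equation}\label{log}
U(s)=\tfrac12K^2P(s_*)\log|s-s_*|+O(1).
\end{equation}

b) The fluxes to the right and to the left of $s_*$ satisfy
\begin{equation}\label{jump}
F(s_*+0)-F(s_*-0)=-\frac{\pi K^2}{2s_*}|P(s_*)|^2 .
\end{equation}

c) If $P(s_*)=0$, the solution is holomorphic at $s_*$, its value there is a multiple of $(s_*,-\zeta)$, and its flux vanishes on both sides of $s_*$.
\end{lem}

\begin{proof}
\textbf{1. }The coefficient matrix has a simple pole at $s_*$, with residue
\[
B=\frac{K^2}{2s_*}\binom{s_*}{-\zeta}\begin{pmatrix}\zeta&s_*\end{pmatrix},\qquad B^2=0 .
\]
Both eigenvalues of $B$ are zero. By the Frobenius theory \cite[Chapter 4]{CL}, every solution therefore has the form
\[
H(s)\big(I+B\log(s-s_*)\big)a,\qquad a\in\C^2,
\]
where $H$ is holomorphic near $s_*$, is real on the real axis, and $H(s_*)=I$. Since the system is trace free, $\det H=1$. We take $\arg(s-s_*)\in[-\pi,0]$. Because $(\zeta,s_*)B=0$, we get $P(s_*)=\zeta a_1+s_*a_2$, and \eqref{log} follows.

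\textbf{2. }Real matrices of determinant one preserve the flux. Hence $F(s_*+0)=\Im(\bar a_1a_2)$, while $F(s_*-0)$ is the flux of the vector
\[
a-i\pi Ba=(a_1-i\pi\beta s_*,\ a_2+i\pi\beta\zeta),\qquad \beta=\frac{K^2P(s_*)}{2s_*}.
\]
This flux equals $\Im(\bar a_1a_2)+\pi\Re\big(\bar\beta P(s_*)\big)$, which proves \eqref{jump}. If $P(s_*)=0$, then $Ba=0$ and $a$ is a multiple of the real vector $(s_*,-\zeta)$. This proves (c).
\end{proof}

The decaying solution has zero flux on $(-\infty,-N)$. Its fluxes on $(-N,N)$ and on $(N,\infty)$ are therefore
\begin{equation}\label{F}
F_0=\frac{\pi K^2}{2N}|P(-N)|^2,\qquad F_+=\frac{\pi K^2}{2N}\big(|P(-N)|^2-|P(N)|^2\big).
\end{equation}
For fixed $f$ and $N$, let $\mathcal E=\{K>0:P(-N)=0\}$.

\begin{lem}\label{except}
The set $\mathcal E$ is at most countable. If $K\notin\mathcal E$, then $F_0>0$ and $P(N)\neq0$.
\end{lem}

\begin{proof}
Let $Y_1,Y_2$ be the decaying solutions for two distinct values $K_1,K_2\in\mathcal E$. By \eqref{wall},
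\[
(U_1V_2-U_2V_1)'=(K_1^2-K_2^2)\frac{P_1P_2}{s^2-N^2}.
\]
The function $U_1V_2-U_2V_1$ vanishes at $-\infty$, and also at $-N$ by Lemma \ref{local}(c). So $P_1$ and $P_2$ are orthogonal in $L^2\big((-\infty,-N),ds/(s^2-N^2)\big)$. They belong to this space because they are holomorphic and vanish at $-N$, and they are nonzero by \eqref{P1}. The space is separable, so $\mathcal E$ is countable. The second statement follows from \eqref{F} and from Lemma \ref{local}(c) at $s_*=N$.
\end{proof}

\section{Counting arguments for the three types of wall}\label{count}

Let $K\notin\mathcal E$. By \eqref{log},
\begin{equation}\label{ends}
\frac UP=\tfrac12K^2\log|s\mp N|\,(1+o(1))\quad\text{as }s\to\pm N\text{ in }\overline\Pi .
\end{equation}
Thus $U$ has no zeros near $\pm N$, and $\arg U$ has a limit at each of these points. There are no zeros near infinity by \eqref{asy}, and none on $(-N,N)$ because $F_0>0$. A real zero with $|s|>N$ is simple, since $U'=cV\neq0$ there. So $U$ has finitely many real zeros, and a finite number $n(K)$ of zeros in $\Pi$, counted with multiplicity.

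Let $\Theta_-,\Theta_0,\Theta_+$ be the increments of $\arg U$ along $(-\infty,-N)$, $(-N,N)$ and $(N,\infty)$. We pass below each real zero, so that it contributes $+\pi$. Apply the argument principle to $e^{-\lambda s}U$, which tends to $1$ at infinity in $\overline\Pi$. The real axis bounds $\Pi$ clockwise, so
\begin{equation}\label{wind}
-2\pi n(K)=\Theta_-+\Theta_0+\Theta_+ .
\end{equation}
Since $U$ is real on $(-\infty,-N)$, we have $\Theta_-=\pi n_-$, where $n_-$ is the number of its zeros on that interval.

\subsection{Types A and C: $\Phi\ge N^2$}

Let $Y_e$ and $Y_o$ be the real solutions on $(-N,N)$ with $Y_e(0)=(1,0)$ and $Y_o(0)=(0,1)$. By \eqref{sym}, $P_e$ is even and $P_o$ is odd. Since $P=U(0)P_e+V(0)P_o$, Corollary \ref{bounded}(b) gives the identity that compares the two critical levels:
\begin{equation}\label{key}
|P(N)|^2-|P(-N)|^2=\frac4\lambda P_e(N)P_o(N).
\end{equation}

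\begin{lem}\label{sturm}
Suppose $\Phi>0$, and let $d=\min(N,\sqrt\Phi)$. Then $P_e/\zeta$ and $P_o/f$ are positive on $(0,d]$. If $K\notin\mathcal E$, the increment of $\arg P$ along $(-d,d)$ lies in $(0,\pi)$.
\end{lem}

\begin{proof}
\textbf{1. }For $K=0$ we have
\[
P_e=\zeta\cosh s+s\sinh s,\qquad P_o=\zeta\sinh s+s\cosh s .
\]
If $f,\zeta>0$, both are positive for $s>0$. Otherwise we can write $f=-\sinh^2a$ and $\zeta=-\cosh^2a$ with $a>0$, so that $\sqrt\Phi=\sinh a\cosh a>a$. On $(0,\sqrt\Phi]$ we have $s\tanh s<\cosh^2a$, which means $P_e<0$. The inequality $P_o<0$ reads $s<\cosh^2a\,\tanh s$. At $s=\sqrt\Phi$ it reduces to $\tanh a<\tanh\sqrt\Phi$, which is true. By concavity it then holds on $(0,\sqrt\Phi]$.

\textbf{2. }Let $h$ be $P_e/\zeta$ or $P_o/f$, and let $h_0$ be the same function for $K=0$. They have the same Cauchy data at $0$. On $[0,d)$ we have $D>0$ and, by \eqref{P2},
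\[
\Big(\frac{h'h_0-hh_0'}{D}\Big)'=\frac{K^2hh_0}{N^2-s^2}.
\]
So $h/h_0$ increases from the value $1$ as long as $h$ stays positive. It follows that $h\ge h_0>0$ on $(0,d)$, and also at $d$ by continuity.

\textbf{3. }For $|s|\le d$, the point $P/P_e=U(0)+V(0)P_o/P_e$ stays on a bounded segment of a straight line. The line misses the origin because $F_0\ne0$. So $\arg P$ varies by less than $\pi$. It is strictly increasing by \eqref{rot}.
\end{proof}

\begin{prop}\label{AC}
For type A, $n(K)=1$ for every $K\in(0,\infty)\setminus\mathcal E$. For type C, $U$ has no zeros in $\Pi$ for any $K\ge0$.
\end{prop}

\begin{proof}
In steps \textbf{1}--\textbf{3} we assume $K\notin\mathcal E$.

\textbf{1. }Here $d=N$ and $f\zeta>0$. Lemma \ref{sturm}, \eqref{key} and \eqref{F} give $F_+<0$. So on $(N,\infty)$ the function $U$ does not vanish and, by \eqref{rot}, $\arg U$ is strictly decreasing. By \eqref{asy} it tends to a multiple of $2\pi$.

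The solutions $\Re Y$ and $Y^*$ form a real basis on $(N,\infty)$. By \eqref{asy} we have $\Im Y=o(e^{\lambda s})$, so $\Im Y$ is a multiple of $Y^*$. The multiple is nonzero because $F_+\neq0$. Since $U^*(s)=U(-s)$, the function $\Im U$ has exactly $n_-$ zeros on $(N,\infty)$. Thus $\arg U$ crosses exactly $n_-$ multiples of $\pi$ before approaching its limit, and
$\pi n_-<-\Theta_+\le\pi(n_-+1)$. The unknown number $n_-$ cancels in the sum:
\begin{equation}\label{outer}
-\pi\le\Theta_-+\Theta_+<0 .
\end{equation}

\textbf{2. }Next we follow $P/U$ along $(-N,N)$. By \eqref{rot} it lies in the open lower half plane for $s<0$ and in the open upper half plane for $s>0$. At $s=0$ it equals $\zeta$. By \eqref{ends}, its direction tends to that of the negative real axis at both endpoints. Hence the increment of $\arg(P/U)$ is $2\pi\iota$, where $\iota=1$ if $\zeta>0$ and $\iota=0$ if $\zeta<0$. Adding $\Theta_0$ gives the increment of $\arg P$, so by Lemma \ref{sturm}
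\begin{equation}\label{inner}
0<\Theta_0+2\pi\iota<\pi .
\end{equation}

\textbf{3. }From \eqref{wind}, \eqref{outer} and \eqref{inner} we get $|2\pi(\iota-n(K))|<\pi$. Therefore $n(K)=\iota$.

\textbf{4. }By Proposition \ref{exact} and Rouch\'e's theorem, a zero in $\Pi$ persists under small changes of $K$. The complement of $\mathcal E$ is dense, so for type C there is no such zero for $K\in\mathcal E$ either.
\end{proof}

\subsection{Type G: $\Phi<N^2$}

\begin{prop}\label{G}
For type G,
\[
\liminf_{K\to\infty,\ K\notin\mathcal E}\frac{n(K)}K\ \ge\ \frac1\pi\int_0^N\sqrt{\frac{\max(s^2-\Phi,0)}{N^2-s^2}}\,ds\ >\ 0 .
\]
\end{prop}

\begin{proof}
\textbf{1. }Consider any nonzero real solution on one of the half-lines $|s|>N$. There $D<0$, and \eqref{P2} reads
\[
\Big(\frac{P'}{|D|}\Big)'=\Big(\frac1{|D|}-\frac{2f}{D^2}+\frac{K^2}{s^2-N^2}\Big)P .
\]
The term in $K^2$ is positive, and $(s+\zeta)e^s$ solves the equation with $K=0$. By Sturm's comparison theorem, $s+\zeta$ vanishes between any two consecutive zeros of $P$. So $P$ has at most two zeros. At a zero of $U$ we have $P=sV\ne0$ and $(U/P)'=c/s$, which has a fixed sign on the half-line. Hence $P$ vanishes between any two consecutive zeros of $U$, and $U$ has at most three zeros.

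We return to the decaying solution. The bound just proved gives $\Theta_-\le3\pi$, and also $\Theta_+\le3\pi$ if $F_+=0$. If $F_+\ne0$, then $\arg U$ is monotone on $(N,\infty)$ and $\Im U$ has at most three zeros there, so $\Theta_+\le4\pi$.

\textbf{2. }On each of $(-N,0)$ and $(0,N)$ the quotient $P/U$ stays in an open half plane, by \eqref{rot}. So $\Theta_0\le\Theta_P+2\pi$, where $\Theta_P$ is the sum of the increments of $\arg P$ on these two intervals. By Lemma \ref{sturm}, the set where $D>0$ contributes less than $\pi$ to $\Theta_P$. Where $D<0$, the function $\arg P$ is strictly decreasing.

Fix a compact interval $J\subset\{0<|s|<N,\ D<0\}$. On $J$, equation \eqref{P2} is a regular Sturm--Liouville equation with the large parameter $K^2$:
\[
\Big(\frac{P'}{|D|}\Big)'+\Big(\frac{K^2}{N^2-s^2}-\frac1{|D|}+\frac{2f}{D^2}\Big)P=0 .
\]
By the Liouville transformation and Sturm's theorem, its nonzero real solution $\Re P$ has $KI(J)/\pi+O(1)$ zeros in $J$, where $I(J)=\int_J\sqrt{|D|/(N^2-s^2)}\,ds$. So $\arg P$ decreases by $KI(J)+O(1)$ along $J$. Using both $J$ and $-J$, we obtain from \eqref{wind} that
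\[
2\pi n(K)\ge 2KI(J)-C_J .
\]
Now let $J$ exhaust $\{0<s<N,\ s^2>\Phi\}$.
\end{proof}

\section{The Instability Theorem}

We return to the original units. A subscript $j$ denotes a value at $r=R_j$. For $\alpha\ge0$ define
\[
g_\infty(\alpha)=\max_{j=1,2}\ |S_j|\;G\Big(\frac{f_j}{S_j},\frac N{|S_j|},\alpha R_j\Big).
\]

\begin{theo}\label{main}
Under Assumptions \ref{A1} and \ref{A2}, let $m\to\infty$ and $k/m\to\alpha\in[0,\infty)$. Then $g(m,k)\to g_\infty(\alpha)$. Moreover:

a) If one wall is of type A, then $g_\infty(\alpha)>0$ for all $\alpha>0$ outside a countable set.

b) If one wall is of type G, then $g_\infty(\alpha)>0$ for all sufficiently large $\alpha$ outside a countable set.

c) If both walls are of type C, then $g_\infty(\alpha)=0$ for all $\alpha$.

In particular, the inviscid flow has exponentially growing modes whenever \eqref{crit} holds, and hence whenever \eqref{MMY} holds.
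\end{theo}

\begin{proof}
Parts (a)--(c) follow from Lemma \ref{except} and Propositions \ref{AC} and \ref{G}. It remains to prove the convergence. We write $X=(U,W)$.

\textbf{1. }Let $U^w$ be the first component of the decaying solution of the wall problem at $R_1$, and let $W^w=-P^w/s$. Suppose that $U^w(s_*)=0$ with $s_*\in\Pi$. For $s_0$ in a small closed disc $\mathcal D\subset\Pi$ centered at $s_*$, put
\[
\omega=m\Omega(R_1)-S_1s_0,\qquad x=m(y-y_1)\in[0,\ell_m],\qquad \ell_m=m(y_2-y_1).
\]
Then \eqref{ode} reads $X_x=MX$. As $m\to\infty$ we have $\sigma/S_1\to s_0-x$, and $M$ converges to the matrix of the wall problem, uniformly for $s_0\in\mathcal D$ and bounded $x$.

By Assumption \ref{A2}, $|\sigma|\ge c_1x-c_2$ on all of $[0,\ell_m]$, with $c_1>0$ and $c_2$ independent of $m$ and $s_0$. For large $|\sigma|$, the matrix $M$ is close to $\left(\begin{smallmatrix}0&1+K^2\\1&0\end{smallmatrix}\right)$. So there is an $x_1$, independent of $m$ and $s_0$, such that every solution satisfies
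\[
\partial_x\Re(\bar UW)\ge\tfrac12|X|^2\quad\text{on }[x_1,\ell_m].
\]
For the solution with $X(\ell_m)=(0,1)$, integration gives
\begin{equation}\label{cone}
|(U-W)(x_1)|^2=|X(x_1)|^2-2\Re(\bar UW)(x_1)\ge|X(x_1)|^2+\int_{x_1}^{\ell_m}|X|^2dx .
\end{equation}
Divide this solution by $(U-W)(x_1)\ne0$, and call the result $X_m(x;s_0)$. Its first component at $x=0$ is the \emph{stability function} $\mathcal V_m(s_0)$. It is holomorphic on $\mathcal D$, and it vanishes exactly when $\omega$ is an eigenvalue.

\textbf{2. }By \eqref{cone}, $|X_m(x_1)|\le1$, so the functions $\mathcal V_m$ are uniformly bounded on $\mathcal D$. Fix $s_0$. Every subsequence of $X_m$ has a further subsequence that converges, locally uniformly in $x$, to a solution of the wall problem on $s_0-[0,\infty)$. The limit satisfies $(U-W)(x_1)=1$, and it is square integrable by \eqref{cone}. Corollary \ref{bounded}(a) identifies it. We conclude that $(U^w-W^w)(s_0-x_1)\neq0$ and that
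\[
\mathcal V_m(s_0)\to\frac{U^w(s_0)}{(U^w-W^w)(s_0-x_1)} .
\]
By Vitali's theorem the convergence is locally uniform inside $\mathcal D$. By Rouch\'e's theorem, $\mathcal V_m$ has zeros that tend to $s_*$. Since eigenvalues occur in conjugate pairs, $\liminf g(m,k)\ge|S_1\Im s_*|$.

At the outer wall the same argument applies to $(U,-W)$, with $\omega=m\Omega(R_2)+S_2s_0$ and $x=m(y_2-y)$. Thus $\liminf g(m,k)\ge g_\infty(\alpha)$.

\textbf{3. }For the opposite inequality, suppose that along a subsequence there are eigenvalues $\omega_m$ with $\Im\omega_m\to\delta\in(0,\infty]$. Normalize the eigenfunctions by $\max|X|=1$. Let $y^m$ be a point where the maximum is attained, and put $x=m(y-y^m)$. Passing to a further subsequence, we may assume that $y^m$ converges, that $\sigma(y^m)\to\sigma_*\in\C\cup\{\infty\}$, and that the $x$-intervals converge to $\R$ or to a half-line. The coefficients then converge locally uniformly in $x$. A subsequence of the eigenfunctions converges to a bounded nonzero solution of the limit system, with $U=0$ at the endpoint if there is one.

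If $\sigma_*=\infty$, the limit system is $U_x=(1+K^2)W$, $W_x=U$, with $K$ constant. It has no such solution. So $\sigma_*$ is finite and $\Im\sigma_*=-\delta$. The shear $S$ at the limit point is nonzero. After the scaling \eqref{scale}, and a complex conjugation if necessary, the limit system is therefore \eqref{wall} on a horizontal line or leftward ray in $\Pi$, on which $\Im s=-\delta/|S|$.

Corollary \ref{bounded}(a) rules out the full line. So the limit point is a wall $R_j$, and the limit solution is a multiple of the decaying solution for that wall. Its first component vanishes at the end of the ray. Hence $\delta/|S_j|\le G(f_j/S_j,N/|S_j|,\alpha R_j)$, and $\delta\le g_\infty(\alpha)$.
\end{proof}

We next restore viscosity and diffusion. That unstable eigenvalues survive a small viscosity is known in other settings; see \cite{SF} for periodic flows and \cite{LiL} for two-dimensional shear flows in a channel. Here a short weak convergence argument suffices, and no boundary layer has to be constructed.

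\begin{theo}\label{visc}
Let $\Omega$ be a Couette flow \eqref{couette} with $\Omega_1\ne\Omega_2$ that satisfies \eqref{crit}, and fix any period $L>0$ in $z$. There are $\epsilon_0,\gamma_0>0$ such that the following holds whenever $0<\nu,\chi<\epsilon_0$.

a) The linearization of \eqref{B}, with no-slip insulating walls, has a mode $e^{\tau t}q$ with $\Re\tau\ge\gamma_0$.

b) There is $\delta=\delta(\nu,\chi)>0$ such that, for any integer $l$, \eqref{B} has solutions whose deviation from the Couette flow is initially smooth and arbitrarily small in $H^l$, and later exceeds $\delta$ in $L^2$.
\end{theo}

\begin{proof}
\textbf{1. }Choose $\alpha>0$ with $g_\infty(\alpha)>0$, and let $k$ be a point of $(2\pi/L)\Z$ nearest to $\alpha m$. By Theorem \ref{main} we can fix $m$ so large that $k\neq0$ and $g(m,k)>0$.

In this Fourier mode, let $\mathcal H$ be the space of square integrable $q=(u_r,u_\theta,u_z,b)$ with divergence free velocity and $u_r(R_j)=0$. Its norm is given by $\|q\|^2=\int(|\mathbf u|^2+|b|^2/N^2)\,r\,dr$. The divergence condition bounds $u_r$ in $H^1$, so the map $q\mapsto u_r$ is compact from $\mathcal H$ to $L^2$. The linearized operator $\mathcal L_{\nu,\chi}$ on $\mathcal H$ has compact resolvent, and the energy identity gives
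\begin{equation}\label{energy}
\Re\langle\mathcal L_{\nu,\chi}q,q\rangle\le\Re\int S\,u_r\bar u_\theta\,r\,dr\le C\|u_r\|\,\|q\|,
\end{equation}
with $C$ independent of $\nu$ and $\chi$.

We write $\tau=-i\omega$. The inviscid eigenvalues in $\Re\tau>0$ are the zeros of a holomorphic function. It does not vanish identically, since \eqref{energy} also holds for inviscid modes and bounds $\Re\tau$. So these eigenvalues are isolated. Let $\tau_0$ be one of them, with eigenfunction $q_0$. Let $\Gamma$ be a circle about $\tau_0$ that lies in $\Re\tau\ge\gamma_0:=\frac12\Re\tau_0$ and passes through no inviscid eigenvalue.

\textbf{2. }We claim that $\|(\tau-\mathcal L_{\nu,\chi})^{-1}\|$ is bounded uniformly for $\tau\in\Gamma$ and small $\nu,\chi$. If not, there are $\nu_n,\chi_n\to0$, points $\tau_n\to\tau$ of $\Gamma$, and unit vectors $q_n\rightharpoonup q$ such that $(\tau_n-\mathcal L_{\nu_n,\chi_n})q_n\to0$.

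Test this relation against smooth elements of $\mathcal H$ with compact support. The dissipative terms tend to zero, so $q\in\mathcal H$ solves the inviscid equations \eqref{lin} in the sense of distributions. The pressure is defined by the axial equation, as $k\ne0$. The elimination in Section \ref{lineq} then gives a solution of \eqref{ode} with $U(y_j)=0$. Since $\tau$ is not an eigenvalue, $q=0$. By compactness, the radial components of $q_n$ tend to zero in $L^2$. Then \eqref{energy} gives $\Re\tau\le0$, a contradiction.

\textbf{3. }Fix $\tau\in\Gamma$ and let $\nu,\chi\to0$. By the same testing argument, any weak limit point of $(\tau-\mathcal L_{\nu,\chi})^{-1}q_0$ differs from $q_0/(\tau-\tau_0)$ by a solution of the homogeneous inviscid problem, and that solution is zero. By dominated convergence,
\[
\frac1{2\pi i}\oint_\Gamma\big\langle(\tau-\mathcal L_{\nu,\chi})^{-1}q_0,q_0\big\rangle\,d\tau\to\|q_0\|^2\ne0 .
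\]
So $\mathcal L_{\nu,\chi}$ has an eigenvalue inside $\Gamma$ for small $\nu,\chi$. This proves (a). Part (b) follows from (a) by the standard argument recalled in Section \ref{nonlin}.
\end{proof}

\noindent\textbf{Applications.}

1) The Keplerian profile satisfies \eqref{MMY}, and so does every power law $\Omega=r^{-q}$ with $q>0$. These inviscid flows are unstable in every annulus and for every $N>0$.

2) Consider a Couette flow with $\Omega_1\ne\Omega_2$. Reversing the sense of rotation if necessary, we may assume $\Omega_1\ge0$. Here $\Phi=4a_1\Omega$. If $\Omega_1=0$, the inner wall is of type G. If $\Omega_1>0$ and $\Omega_2<\Omega_1$, it is of type A or G. If $0<\Omega_1<\Omega_2$, then $\Phi>f^2$ everywhere and $\Phi$ is smallest at $R_1$. So Theorem \ref{visc} applies to \emph{every} such flow, except when
\[
0<\Omega_1<\Omega_2\quad\text{and}\quad N^2\le4\Omega_1\,\frac{\Omega_2R_2^2-\Omega_1R_1^2}{R_2^2-R_1^2}.
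\]
In particular, every Couette flow other than rigid rotation is unstable once $N$ is large enough and $\nu,\chi$ are small, as predicted in \cite{PB}.

3) Consider plane Couette flow with shear $S\ne0$ between two vertical walls, in a frame rotating about the vertical with Coriolis parameter $f$. By Section \ref{lineq} its normal modes also satisfy \eqref{ode}. The proofs above use only that system and \eqref{energy}. So, with any periods in the two unbounded directions, the conclusions of Theorem \ref{visc} hold whenever $f(f-S)<\max(f^2,N^2)$. For $f=0$ this condition always holds, which confirms the numerical and experimental findings of \cite{FF}. Thus plane Couette flow, which is linearly stable at all Reynolds numbers when $N=0$ \cite{Ro}, is unstable for every $N>0$ once $\nu$ and $\chi$ are small.

\appendix
\section{Appendix}

\subsection{A gap lemma on complex paths}

The next lemma combines two constructions used in \cite{LWZ}: the fixed point from infinity of their Lemma A.1, which is due to Zumbrun, and the monotone complex paths of their Theorem 3.1. Arguments of this kind go back to Levinson; see \cite{CL}.

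\begin{lem}\label{gap}
Let $\lambda>0$ and $M_0=\left(\begin{smallmatrix}0&1\\\lambda^2&0\end{smallmatrix}\right)$. Let $E(s)$ be holomorphic for large $|s|$ and real for real $s$, with $|E(s)|\le C|s|^{-2}$. For $\rho$ large, the system $Z'=(M_0+E)Z$ has a solution on $\Sigma=\{s\in\overline\Pi:|s|\ge\rho\}$, real on the negative axis, such that
\[
Z(s)=e^{\lambda s}\big[(1,\lambda)+O(|s|^{-1})\big].
\]
If $\lambda$ and $E$ depend continuously on a parameter, with $C$ locally uniform, then so does $Z$.
\end{lem}

\begin{proof}
We solve
\[
\tilde Z(s)=(1,\lambda)+\int_{-\infty}^se^{(M_0-\lambda)(s-t)}E(t)\tilde Z(t)\,dt
\]
in the space of bounded continuous functions on $\Sigma$ that are holomorphic in its interior. The path starts along the negative real axis, and by Cauchy's theorem it is otherwise arbitrary. We choose $(-\infty,-|s|]$, followed by the arc of $|t|=|s|$ in $\overline\Pi$ that ends at $s$.

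On this path $\Re t\le\Re s$. The eigenvalues of $M_0-\lambda$ are $0$ and $-2\lambda$, so the exponential is bounded. Also $\int|t|^{-2}|dt|\le(1+\pi)/|s|$. The integral term is therefore at most $C'|s|^{-1}\sup|\tilde Z|$, and for large $\rho$ we have a contraction, locally uniformly in the parameter. Its iterates are real on the negative axis. Put $Z=e^{\lambda s}\tilde Z$.
\end{proof}

\subsection{The linearized equations}\label{lineq}

For $\nu=\chi=0$ the normal mode equations are
\begin{equation}\label{lin}
\begin{gathered}
i\sigma u_r-fu_\theta=-\partial_rp,\qquad i\sigma u_\theta+\zeta u_r=-\frac{im}rp,\qquad i\sigma u_z=-ikp+b,\\
i\sigma b+N^2u_z=0,\qquad \partial_r(ru_r)+imu_\theta+ikru_z=0 .
\end{gathered}
\end{equation}
If $\omega\notin\R$, then $\sigma\neq0,\pm N$. The second, third and fourth equations give
\[
ru_\theta=-\frac{\zeta U}\sigma-W,\qquad u_z=-\frac{k\sigma^2W}{m(\sigma^2-N^2)},\qquad b=\frac{iN^2u_z}\sigma .
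\]
The fifth equation then becomes the first row of \eqref{ode}. Since $r\partial_r\sigma=-mS$ and $f-S=\zeta$, the first equation becomes the second row.

For a parallel flow in a channel $y_1<y<y_2$, let $\Omega(y)$ denote the velocity, $m$ the streamwise wavenumber, and $f$ the constant Coriolis parameter of the frame. Put $S=-d\Omega/dy$ and $\zeta=f-S$. The equations are then \eqref{lin}, with $\partial_r$ replaced by $\partial_y$ and the explicit factors $r$ replaced by $1$. They reduce in the same way to \eqref{ode}, with $K=k/m$.

\subsection{From linear to nonlinear instability}\label{nonlin}

We use the theory of semilinear parabolic equations \cite{He}. Fix $\nu,\chi>0$. The perturbation satisfies $q_t=\mathcal Lq+\mathcal Q(q,q)$ in $L^2$, with divergence free velocity. Here $\mathcal L$ is a first order perturbation of $-\mathcal S$, where $\mathcal S$ is the direct sum of the Stokes operator with viscosity $\nu$ and the Neumann operator $1-\chi\Delta$. So $\mathcal L$ has compact resolvent and generates an analytic semigroup. The space $\mathcal X=D(\mathcal S^{7/8})$ embeds in $H^{7/4}\subset H^1\cap L^\infty$, and therefore $\|\mathcal Q(q,q')\|_{L^2}\le C\|q\|_{\mathcal X}\|q'\|_{\mathcal X}$.

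Let $\tau$ be an eigenvalue of $\mathcal L$ of maximal real part $\gamma>0$. Let $\phi$ be a corresponding smooth eigenfunction, chosen real if $\tau$ is real. Then
\[
\|e^{t\mathcal L}\|_{L^2\to\mathcal X}\le Ct^{-7/8}e^{3\gamma t/2},\qquad \|\Re(e^{\tau t}\phi)\|_{L^2}\ge c_0e^{\gamma t}.
\]
Take $q(0)=\epsilon\Re\phi$. As long as $\|q(t)\|_{\mathcal X}\le2\|\phi\|_{\mathcal X}\,\epsilon e^{\gamma t}$, Duhamel's formula gives
\[
\|q(t)-\epsilon\Re(e^{\tau t}\phi)\|_{\mathcal X}\le C_1(\epsilon e^{\gamma t})^2 .
\]
Choose $\eta>0$ small, independently of $\epsilon$. By continuity, the solution exists and satisfies both bounds up to the time at which $\epsilon e^{\gamma t}=\eta$. At that time $\|q\|_{L^2}\ge c_0\eta/2$. This proves Theorem \ref{visc}(b).

\begin{thebibliography}{MMY}
{\footnotesize

\bibitem[CL]{CL} Coddington, E. A., and Levinson, N., \emph{Theory of Ordinary Differential Equations}, McGraw--Hill, New York, 1955.

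\bibitem[CDW]{CDW} Coti Zelati, M., Del Zotto, A., and Widmayer, K., \emph{Stability of viscous three-dimensional stratified Couette flow via dispersion and mixing}, preprint (2024).

\bibitem[DM]{DM} Dubrulle, B., Mari\'e, L., Normand, C., Richard, D., Hersant, F., and Zahn, J.-P., \emph{A hydrodynamic shear instability in stratified disks}, Astron. Astrophys. 429 (2005), 1--13.

\bibitem[Er]{Er} Erpenbeck, J. J., \emph{Detonation stability for disturbances of small transverse wavelength}, Phys. Fluids 9 (1966), 1293--1306.

\bibitem[FF]{FF} Facchini, G., Favier, B., Le Gal, P., Wang, M., and Le Bars, M., \emph{The linear instability of the stratified plane Couette flow}, J. Fluid Mech. 853 (2018), 205--234.

\bibitem[GS]{GS} Gallay, Th., and Smets, D., \emph{Spectral stability of inviscid columnar vortices}, Anal. PDE 13 (2020), 1777--1832.

\bibitem[He]{He} Henry, D., \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

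\bibitem[ISR]{ISR} Ibanez, R., Swinney, H. L., and Rodenborn, B., \emph{Observations of the stratorotational instability in rotating concentric cylinders}, Phys. Rev. Fluids 1 (2016), 053601.

\bibitem[LWZ]{LWZ} Lafitte, O., Williams, M., and Zumbrun, K., \emph{The Erpenbeck high frequency instability theorem for ZND detonations}, arXiv preprint (2011).

\bibitem[LL]{LL} Le Bars, M., and Le Gal, P., \emph{Experimental analysis of the stratorotational instability in a cylindrical Couette flow}, Phys. Rev. Lett. 99 (2007), 064502.

\bibitem[LR]{LR} Le Diz\`es, S., and Riedinger, X., \emph{The strato-rotational instability of Taylor--Couette and Keplerian flows}, J. Fluid Mech. 660 (2010), 147--161.

\bibitem[LiL]{LiL} Li, Y. C., and Lin, Z., \emph{A resolution of the Sommerfeld paradox}, SIAM J. Math. Anal. 43 (2011), 1923--1954.

\bibitem[MMY]{MMY} Molemaker, M. J., McWilliams, J. C., and Yavneh, I., \emph{Instability and equilibration of centrifugally stable stratified Taylor--Couette flow}, Phys. Rev. Lett. 86 (2001), 5270--5273.

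\bibitem[PB]{PB} Park, J., and Billant, P., \emph{The stably stratified Taylor--Couette flow is always unstable except for solid-body rotation}, J. Fluid Mech. 725 (2013), 262--280.

\bibitem[Pe]{Pe} Penrose, O., \emph{Electrostatic instabilities of a uniform non-Maxwellian plasma}, Phys. Fluids 3 (1960), 258--265.

\bibitem[RKJ]{RKJ} Robins, L. J. M., Kersal\'e, E., and Jones, C. A., \emph{Viscous and inviscid strato-rotational instability}, J. Fluid Mech. 894 (2020), A13.

\bibitem[Ro]{Ro} Romanov, V. A., \emph{Stability of plane-parallel Couette flow}, Funct. Anal. Appl. 7 (1973), 137--146.

\bibitem[RS]{RS} Rosenbluth, M. N., and Simon, A., \emph{Necessary and sufficient condition for the stability of plane parallel inviscid flow}, Phys. Fluids 7 (1964), 557--558.

\bibitem[SR]{SR} Shalybkov, D., and R\"udiger, G., \emph{Stability of density-stratified viscous Taylor--Couette flows}, Astron. Astrophys. 438 (2005), 411--417.

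\bibitem[SF]{SF} Shvydkoy, R., and Friedlander, S., \emph{The unstable spectrum of the Navier--Stokes operator in the limit of vanishing viscosity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 713--724.

\bibitem[Um]{Um} Umurhan, O. M., \emph{On the stratorotational instability in the quasi-hydrostatic semi-geostrophic limit}, Mon. Not. R. Astron. Soc. 365 (2006), 85--100.

\bibitem[VY]{VY} Vanneste, J., and Yavneh, I., \emph{Unbalanced instabilities of rapidly rotating stratified shear flows}, J. Fluid Mech. 584 (2007), 373--396.

\bibitem[WB]{WB} Wang, C., and Balmforth, N. J., \emph{Strato-rotational instability without resonance}, J. Fluid Mech. 846 (2018), 815--833.

\bibitem[YMM]{YMM} Yavneh, I., McWilliams, J. C., and Molemaker, M. J., \emph{Non-axisymmetric instability of centrifugally stable stratified Taylor--Couette flow}, J. Fluid Mech. 448 (2001), 1--21.

}
\end{thebibliography}
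\end{document}
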